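\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\renewcommand{\d}{\mathrm d}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Point sources in heterogeneous media]{Point Sources in Heterogeneous Media: Stable Recovery from Any $4N-1$ Boundary Sensors in the Plane, and Non-uniqueness in Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
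We study the recovery of point sources with unknown time-dependent amplitudes in an advection-diffusion equation whose coefficients are only bounded and measurable. In a simply connected planar domain, we prove that the concentration at any $4N-1$ boundary points determines up to $N$ sources, and that $4N-2$ points do not suffice in general. The sensors need not be generic and the sources need not switch off. The locations are Lipschitz stable for H\"older continuous coefficients. For measurable coefficients of ellipticity $K$ they are H\"older stable with every exponent below $1/K$, and this threshold is sharp. The amplitudes are logarithmically stable. In dimension three, we construct a uniformly elliptic medium in which a single positive source cannot be located even from data on the whole boundary. The proofs use an argument principle for adjoint solutions, a quantitative Titchmarsh theorem, and a self-similar folding construction.\\
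\textbf{Key words}: inverse source problem, point sources, sparse measurements, measurable coefficients, stability, non-uniqueness.

\medskip\noindent
\textbf{Mathematics subject classification 2020:} 35R30, 35K20, 30C62.
\end{abstract}
\maketitle

\section{Introduction}
A contaminant in an aquifer or a lake spreads through a medium whose properties can change abruptly from place to place. It is monitored at a few stations, whose positions are dictated by access, and the release may still be going on when the data are analysed. One would like to know how many stations guarantee that the sources can be identified, and how sensitive the answer is to noise.

Let $\Omega\subset\R^d$, $d=2,3$, be a bounded simply connected Lipschitz domain and let $T>0$. We consider the problem
\begin{equation}\label{eq1}
\left\{\begin{aligned}
\rho\,\partial_tu-\dv(\sigma\nabla u)+A\cdot\nabla u+\mu u&=\sum_k\lambda_k(t)\delta_{x_k}&&\text{in }\Omega\times(0,T),\\
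\sigma\nabla u\cdot\nu&=0&&\text{on }\partial\Omega\times(0,T),\\
u&=u_0&&\text{in }\Omega\times\{0\}.
\end{aligned}\right.
\end{equation}
The \emph{medium} $(\rho,\sigma,A,\mu)$ consists of real, bounded, measurable functions of $x$. The capacity $\rho$ is bounded below by a positive constant, and the diffusion matrix $\sigma$ is symmetric with
\begin{equation}\label{ell}
K^{-1}I\le\sigma(x)\le KI
\end{equation}
for some $K\ge1$. The medium and $u_0\in L^2(\Omega)$ are known. The unknowns are the number of sources, their locations $x_k\in\Omega$ and their amplitudes $\lambda_k\in L^2(0,T)$. The solution is defined by Duhamel's formula with the Neumann heat kernel; see \cite{Da} for its Gaussian bounds.

Uniqueness from data on an open part of the boundary goes back to El Badia and Ha-Duong \cite{EH} and rests on unique continuation. Stability for known amplitudes was studied in \cite{KY}, and for finite-dimensional families of amplitudes in \cite{QY}. For general unknown amplitudes, Huang, Jin, Kian and Triki \cite{HJKT} proved Lipschitz stability of the location and logarithmic stability of the amplitude of one source. They also obtained a H\"older estimate with exponent $1/N$ for $N$ planar locations. L\"u and Wang \cite{LW} improved the latter to a Lipschitz estimate for $d=2,3$, under a moment condition on the amplitudes. Both works require constant coefficients, data on the whole boundary, and sources that become inactive before time $T$. Variable coefficients, partial data and the removal of the last assumption are left open in \cite{HJKT}.

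Observation at finitely many points was initiated for the disc in \cite{HR,RZ}. A single point source is recovered from the flux at a few boundary points in \cite{GZZ,GJKL}. Dalmasso, Cen and Kian \cite{DCK} recover a measure with a known, eventually constant amplitude from two suitable points of a circle. They note that it is unclear whether the conditions on the amplitude and on the domain can be relaxed. Jin and Zhou \cite{JZ} ask for the number of sensors that works for \emph{every} nondegenerate placement, and find $dN+1$ for constant positive sources in a homogeneous whole space. Uniqueness from interior point values is discussed in \cite{Ne}. We know of no result of this universal kind for several sources with arbitrary amplitudes in a general bounded domain, even for the heat equation.

In this work we show that for planar media the universal number is exactly $4N-1$, and that these sensors already give stability, with a sharp threshold for the H\"older exponent of the locations. In the plane this removes the three restrictions of \cite{HJKT,LW} at once. We also show that no such theory exists in dimension three: there, a bounded measurable medium can make a whole segment of source positions indistinguishable.

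The paper is arranged as follows. Section \ref{sec:main} states and discusses the results. Section \ref{sec:prelim} contains the properties of adjoint solutions and of convolutions needed in the plane. The theorems are proved in Section \ref{sec:proof}.

\section{Main results}\label{sec:main}
For $j=1,2$, let $u^j$ be the solution of \eqref{eq1} with the source $\sum_{k=1}^{N_j}\lambda_k^j\delta_{x_k^j}$, where $N_j\le N$. The medium and $u_0$ are the same for both.

\subsection{Source recovery in the plane}
Let $d=2$. Fix distinct points $y_1,\dots,y_m\in\partial\Omega$ and set
\[
\varepsilon=\sum_{i=1}^m\norm{(u^1-u^2)(y_i,\cdot)}_{L^2(0,T)}.
\]

\begin{Thm}\label{t1}
Let $m=4N-1$. For every medium, every choice of the points $y_i$ and every $T>0$, the condition $\varepsilon=0$ implies $\sum_k\lambda^1_k\delta_{x^1_k}=\sum_k\lambda^2_k\delta_{x^2_k}$.
\end{Thm}

For stability we fix $\delta,r_\star,M>0$ and $s\in(0,\frac12)$, and assume that, for all $j$, $k$ and $l\ne k$,
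\begin{equation}\label{adm}
\dist(x_k^j,\partial\Omega)\ge\delta,\qquad |x^j_k-x^j_l|\ge\delta,\qquad
\norm{\lambda^j_k}_{L^2(0,T)}\ge r_\star,\qquad\norm{\lambda_k^j}_{H^s(0,T)}\le M.
\end{equation}

\begin{Thm}\label{t2}
Let $m=4N-1$ and assume \eqref{adm}. There is $\varepsilon_0>0$ such that, if $\varepsilon\le\varepsilon_0$, then $N_1=N_2$ and, after relabelling, the following hold.
\begin{enumerate}
\item[(i)] For every $\theta\in(0,1/K)$, we have $\max_k|x_k^1-x^2_k|\le C\varepsilon^\theta$.
\item[(ii)] If $\sigma$ and $A$ are H\"older continuous in $\Omega$, then $\max_k|x_k^1-x^2_k|\le C\varepsilon$.
\item[(iii)] Suppose that $\lambda_k^1-\lambda_k^2$, extended by zero, has norm at most $M$ in $H^{s_1}(\R)$, where $s_1\in(0,1]$. Then, for all $T_1<T$ and $\theta_1\in(0,2s_1)$,
\[
\norm{\lambda_k^1-\lambda_k^2}_{L^2(0,T_1)}\le C\ln(3+\varepsilon^{-1})^{-\theta_1}.
\]
\end{enumerate}
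The constants depend on $\Omega$, the medium, the sensors, $N$, $T$, the parameters in \eqref{adm}, and the chosen $\theta,s_1,\theta_1,T_1$. They do not depend on the sources.
\end{Thm}

The sensors may all lie on one short arc, and the amplitudes may change sign and remain active up to time $T$. The hypothesis of (iii) always holds with $s_1=s$, after enlarging $M$. For $s_1=1$ we obtain every exponent below the exponent $2$ of \cite{HJKT}, but not that endpoint. The next result shows that the number of sensors and the threshold $1/K$ are optimal in the class of media considered.

\begin{Thm}\label{t3}
{\rm(i)} For any $4N-2$ points of $\partial\Omega$ there are a medium and two disjoint configurations of $N$ sources, with positive constant amplitudes, such that $\varepsilon=0$ for every $T$.

{\rm(ii)} For every $K\ge1$ there is a medium in the unit disc satisfying \eqref{ell} for which the estimate of Theorem \ref{t2}{\rm(i)} fails for every $\theta>1/K$, with $N=1$ and any finite set of sensors.
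\end{Thm}

The key fact is that combinations of the Green functions of $2n+1$ boundary points behave like complex polynomials of degree $n$. They replace the polynomial test functions of \cite{EE,HJKT}. Controlling interior zeros by sign changes of boundary data is an idea of Alessandrini and Magnanini \cite{AM}. The treatment of lower order terms by a positive solution and a stream function follows \cite{Al,KSW}. Unknown amplitudes are eliminated by exterior products, a multi-source form of the cross relations used in blind deconvolution \cite{XLTK}.

\subsection{Source recovery in the space}
Let $d=3$, let $B_r$ be the ball of radius $r$ about the origin, and let $e_1=(1,0,0)$. After a translation and a dilation we may assume $\overline{B_6}\subset\Omega$. For $r>0$, let $\pi_r$ be the probability density on $(0,\infty)$ with Laplace transform $r\sqrt p/\sinh(r\sqrt p)$. It is the law of the exit time from $B_r$ of the diffusion generated by $\Delta$ and started at $0$.

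\begin{Thm}\label{t4}
Let $\rho=1$, $A=0$ and $\mu=0$. There is a measurable symmetric matrix $\sigma$ satisfying \eqref{ell} for some $K$, and equal to $I$ in $B_1$ and outside $B_6$, with the following property. For all $T>0$, $\lambda\in L^2(0,T)$ and $r\in(0,1)$, the three sources
\[
\lambda\,\delta_0,\qquad(\pi_r*\lambda)\,\delta_{re_1},\qquad(\pi_r*\lambda)\,\delta_{-re_1}
\]
generate solutions of \eqref{eq1} that coincide in $(\overline\Omega\setminus B_6)\times(0,T)$.
\end{Thm}

Thus the location of one source is not determined, even if its amplitude is known and positive and the medium is homogeneous around it. By taking convex combinations, one sees that the number of positive sources is not determined either.

Unique continuation is known to fail for non-Lipschitz coefficients in dimension three \cite{Pl,Mi}, and compactly supported eigenfunctions exist \cite{Fi,CF}. Uniqueness also fails in the Calder\'on problem for bounded measurable conductivities \cite{OA}. Theorem \ref{t4} needs two Green functions to cancel at all frequencies simultaneously, and its proof is independent of these works. It borrows the rotating squares of Depauw's example for the transport equation \cite{De}.

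\section{Preliminary properties}\label{sec:prelim}
In this section $d=2$, $n=2N-1$ and $m=2n+1$. We identify $\R^2$ with $\C$.

\subsection{Green functions}
Fix $a\in(\frac12,1)$ and let $\Sigma=\{p\in\C\setminus\{0\}:|\arg p|<\frac{\pi}{2a}\}$. Set
\[
\E_p(w,v)=\int_\Omega\sigma\nabla w\cdot\nabla v+(A\cdot\nabla w)v+(\mu+p\rho)wv\,\d x .
\]
Multiplying $u$ and the amplitudes by $e^{-p_0t}$ replaces $\mu$ by $\mu+p_0\rho$ and changes only the constants in our statements. Taking $p_0$ large, we may therefore assume that
\begin{equation}\label{coer}
|\E_p(w,\bar w)|\ge c\big(\norm{\nabla w}^2_{L^2}+(1+|p|)\norm w^2_{L^2}\big),\qquad p\in\overline\Sigma,\quad w\in H^1(\Omega).
\end{equation}
An \emph{adjoint solution} is a weak solution of $-\dv(\sigma\nabla v+Av)+(\mu+p\rho)v=0$.

By Gr\"oger's theorem \cite{Gr}, the Neumann operator $1-\dv\sigma\nabla$ is an isomorphism from $W^{1,q}(\Omega)$ onto $W^{1,q'}(\Omega)^*$ for $q>2$ close to $2$. Lower order terms are compact perturbations, so by \eqref{coer} the same holds for the operator defined by $\E_p$ and for its transpose. As $W^{1,q}(\Omega)$ embeds in a H\"older space, duality gives for each $y\in\partial\Omega$ a unique $G_p(y,\cdot)\in W^{1,q'}(\Omega)$ with
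\[
\E_p(w,G_p(y,\cdot))=w(y),\qquad w\in W^{1,q}(\Omega).
\]
This is the Laplace transform of the heat kernel. It is holomorphic in $p$, and a cutoff argument shows that it is an adjoint solution in $W^{1,q}_{\rm loc}(\Omega)$ which depends continuously on $y$ in that space. The functions $G_p(y_i,\cdot)$ are linearly independent, because the $\delta_{y_i}$ are. Put
\[
g(x,p)=\big(G_p(y_1,x),\dots,G_p(y_m,x)\big)\in\C^m .
\]
We use the standard bound $|g(x,p)|\le Ce^{-c\sqrt{|p|}}$ for $p\in\Sigma$ and $x$ in a compact subset of $\Omega$. It follows because \eqref{coer} persists after conjugation by $e^{c\sqrt{|p|}\dist(\cdot,\partial\Omega)}$, and local boundedness in each variable turns the resulting $L^2$ bound into a pointwise one. Interior regularity \cite[Chapter 8]{GT} then gives $\alpha_0\in(0,1]$ such that, on compact subsets of $\Omega$,
\begin{equation}\label{hold}
|g(x,p)|\le C,\qquad|g(x,p)-g(x',p)|\le C|x-x'|^{\alpha_0},\qquad p\in\Sigma .
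\end{equation}
If $\sigma$ and $A$ are H\"older continuous, one can take $\alpha_0=1$.

We extend amplitudes by zero outside $(0,T)$ and denote Laplace transforms by a hat. If $\Phi$ is bounded and holomorphic for $\Re p>0$, let $\Phi(\partial_t)\lambda$ be the function with Laplace transform $\Phi\widehat\lambda$. By the Paley--Wiener theorem this operator is causal, so its norm is at most $\sup|\Phi|$ both on $L^2(0,\infty)$ and on $L^2(0,T)$. The difference of the data is
\begin{equation}\label{data}
D:=\big((u^1-u^2)(y_i,\cdot)\big)_{i\le m}=\sum_kg(x^1_k,\partial_t)\lambda^1_k-\sum_kg(x^2_k,\partial_t)\lambda^2_k .
\end{equation}

\subsection{A quantitative Titchmarsh theorem}
\begin{lem}\label{l1}
Let $\Phi\not\equiv0$ be holomorphic in $\Sigma$ with $|\Phi|\le1$, and let $H=\ln(1/|\Phi|)$. For $R\ge2$ we have, with $C=C(a)$,
\begin{align}
\int_{-\pi/2}^{\pi/2}H(Re^{i\phi})\,\d\phi&\le CH(p),&&p\in[R,2R],\label{H1}\\
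\frac1R\int_R^{2R}H(p)\,\d p&\le CR^aH(1),\label{H2}\\
\int_0^{2\pi}H(p+e^{i\phi})\,\d\phi&\le CR^a(\ln R)H(1),&&\Re p\ge2,\quad|p|\le2R.\label{H3}
\end{align}
\end{lem}
\begin{proof}
The function $H$ is nonnegative and superharmonic, hence an increasing limit of Green potentials. It thus suffices to treat the Green function of $\Sigma$ with a pole $\zeta$. For $\Re p\ge0$ and a small $c=c(a)$, this function is
\[
\frac12\ln\Big(1+\frac{4\Re p^a\,\Re\zeta^a}{|p^a-\zeta^a|^2}\Big)\asymp\frac{|p|^a\Re\zeta^a}{(|p|^a+|\zeta|^a)^2}+\ln^+\frac{c|p|}{|p-\zeta|}.
\]
The first term on the right changes by a bounded factor when $|p|$ doubles, and for $|p|\ge1$ it is at most $|p|^a$ times its value at $1$. The second term vanishes unless the first is comparable to $1$. Its averages in \eqref{H1} and \eqref{H2} are bounded, and its average in \eqref{H3} is $O(\ln R)$.
\end{proof}

\begin{lem}\label{l2}
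Let $\mathcal L$ be a compact subset of $L^2(0,T)\setminus\{0\}$. There are $\kappa\in(0,1)$ and $R_0\ge2$ with the following property. If $\Phi$ is holomorphic in $\Sigma$, $|\Phi|\le1$, $R\ge R_0$, and $|\Phi(p)|\ge e^{-\kappa R}$ for some $p\in[R,2R]$, then
\[
\norm{\Phi(\partial_t)\lambda}_{L^2(0,T)}\ge e^{-TR},\qquad\lambda\in\mathcal L .
\]
\end{lem}
\begin{proof}
For $f\not\equiv0$ bounded and holomorphic in the right half-plane, let
\[
\mathcal I(f,R)=\frac2{\pi R}\int_{-\pi/2}^{\pi/2}\ln\frac1{|f(Re^{i\phi})|}\cos\phi\,\d\phi .
\]
We use two classical facts. If $|f|\le1$, then $\mathcal I(f,R)$ is nonincreasing in $R$ \cite{Ah}. Moreover, $\mathcal I(\widehat\lambda,R)\to\min\operatorname{supp}\lambda$ as $R\to\infty$, by the formula for the mean type and the Paley--Wiener theorem \cite[Chapter 1]{dB}. For $\lambda\in\mathcal L$ this limit is less than $T$. For fixed $R$, $\mathcal I(\widehat\lambda,R)$ is continuous on $\mathcal L$, since the $\widehat\lambda$ are nonzero entire functions. Also $|\widehat\lambda|\le C$ in the half-plane, and a constant factor changes $\mathcal I$ by $O(1/R)$. Compactness and monotonicity therefore give $T'<T$ such that $\mathcal I(\widehat\lambda,R)\le T'$ for all $\lambda\in\mathcal L$ and all large $R$. By \eqref{H1},
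\[
\mathcal I(\Phi\widehat\lambda,R)\le T'+C\kappa .
\]
Suppose that the conclusion fails. Splitting the Laplace integral of $\Phi(\partial_t)\lambda$ at $t=T$, we get
\[
|(\Phi\widehat\lambda)(Re^{i\phi})|\le C(\cos\phi)^{-1/2}e^{-TR\cos\phi},
\]
so $\mathcal I(\Phi\widehat\lambda,R)\ge T-C/R$. This is impossible if $\kappa$ is small and $R_0$ is large.
\end{proof}

\subsection{Zeros of adjoint solutions}
Let $p\ge1$ be real. Define $\psi\in W^{1,q}(\Omega)$ by $\E_p(\psi,v)=\int_{\partial\Omega}v$ for all $v\in H^1(\Omega)$. By \eqref{coer} and Harnack's inequality, $\psi>0$ in $\Omega$. To a real adjoint solution $v$ we associate the current
\[
\mathcal J=\psi(\sigma\nabla v+Av)-v\sigma\nabla\psi .
\]
For smooth $w$, direct computation gives
\begin{equation}\label{cur}
\int_\Omega\mathcal J\cdot\nabla w\,\d x=\E_p(\psi w,v)-\E_p(\psi,wv).
\end{equation}
Taking $w$ with compact support shows that $\dv\mathcal J=0$. On a simply connected domain there is thus a stream function $v^*$, unique up to a constant, with $\nabla v^*=\mathcal J^\perp:=(-\mathcal J_2,\mathcal J_1)$. We call
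\[
F=v+iv^*/\psi
\]
a \emph{completion} of $v$. Since $|\nabla\Im F-(\sigma\nabla v)^\perp|\le C(|A|+|\nabla\ln\psi|)|F|$, condition \eqref{ell} gives
\begin{equation}\label{belt}
|\partial_{\bar z}F|\le\frac{K-1}{K+1}|\partial_zF|+b|F|,\qquad b=C(|A|+|\nabla\ln\psi|).
\end{equation}

We recall the representation theorem of Bers and Nirenberg \cite{BN}; see also \cite{AIM}. Let $U$ be bounded and simply connected, let $x_*\in U$, and let $F\in W^{1,2}_{\rm loc}(U)$ satisfy \eqref{belt} with $b\in L^q(U)$, $q>2$. Then
\begin{equation}\label{rep}
F=e^{w}\,\mathcal H\circ\chi,\qquad\norm w_{L^\infty(U)}\le C\norm b_{L^q(U)},
\end{equation}
where $w$ is continuous, $\mathcal H$ is holomorphic in the unit disc, and $\chi$ is a $K$-quasiconformal map of $U$ onto the disc with $\chi(x_*)=0$. By Mori's theorem and the Riemann mapping theorem, on each compact subset of $U$,
\begin{equation}\label{mori}
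|\chi|\le1-c,\qquad|\chi(x)-\chi(z)|\ge c|x-z|^K,
\end{equation}
with $c>0$ independent of $\chi$. In particular, the zeros of a completion $F\not\equiv0$ are isolated and have positive topological index, which we call their multiplicity. The function $v+iv^*$ has the same zeros with the same indices. The theorems of Rouch\'e and Hurwitz therefore hold for completions.

Let $\mathcal F_p$ be the real vector space of all completions in $\Omega$ of the functions $v=\alpha\cdot g(\cdot,p)$, $\alpha\in\R^m$. Its dimension is $m+1=2n+2$.

\begin{prop}\label{p1}
A nonzero $F\in\mathcal F_p$ has at most $n$ zeros in $\Omega$, counted with multiplicity. Consequently, for distinct $z_0,\dots,z_n\in\Omega$, the map $F\mapsto(F(z_l))_l$ is a bijection from $\mathcal F_p$ onto $\C^{n+1}$, and the vectors $g(z_0,p),\dots,g(z_n,p)$ are linearly independent.
\end{prop}
\begin{proof}
We divide the proof into three steps.

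\noindent\textbf{Step 1.} Suppose that $\partial\Omega$ is divided into $2n$ consecutive arcs, on which a function $f\in L^\infty(\partial\Omega)$ is alternately nonnegative and nonpositive, beginning with $f\ge0$. Let $v\in W^{1,q}(\Omega)$ solve $\E_p(w,v)=\int_{\partial\Omega}fw$ for all $w$, and let $v^*$ be any stream function. Then $Z=v+iv^*$ belongs to $W^{1,q}(\Omega)\subset C(\overline\Omega)$. By \eqref{cur}, $\mathcal J\cdot\nu=\psi f-v$. Hence $v^*$ is Lipschitz in the counterclockwise arc length $\tau$, and
\begin{equation}\label{tang}
\partial_\tau v^*=\psi f-v\quad\text{on }\partial\Omega .
\end{equation}
Assume first that $Z\ne0$ on $\partial\Omega$, and let $\vartheta(\tau)$ be a continuous argument of $Z$, starting at the beginning of the first arc.

Consider an arc where $f\ge0$, and a point of it where $\vartheta$ is an odd multiple of $\pi$. Near this point $v<0$, so $v^*=|Z|\sin\vartheta$ is strictly increasing by \eqref{tang}. Immediately afterwards, $\vartheta$ is therefore below that multiple. So on this arc $\vartheta$ cannot cross an odd multiple of $\pi$ upwards. Likewise, on an arc where $f\le0$ it cannot cross an even multiple upwards.

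Let $\vartheta_1\in[\vartheta(0),\vartheta(0)+2\pi)$ be an odd multiple of $\pi$. By induction, $\vartheta\le\vartheta_1+(j-1)\pi$ on the $j$th arc. The total increase of $\vartheta$ is thus less than $(2n+1)\pi$. Hence the winding number of $Z$ is at most $n$, and $Z$ has at most $n$ zeros in $\Omega$.

\noindent\textbf{Step 2.} We remove the assumption that $Z\ne0$ on $\partial\Omega$. Let $Z_0=v_0+iv_0^*$ correspond to the indicator function of the first arc. Then $v_0>0$ on $\overline\Omega$, by the weak Harnack inequality, which applies at the boundary after flattening and reflection. For $\epsilon\in(0,1)$ and $t\in\R$, the function $Z+\epsilon Z_0+it$ is of the type considered in Step 1. It vanishes at the boundary point $\tau$ only if
\[
\epsilon=-v(\tau)/v_0(\tau),\qquad t=-v^*(\tau)-\epsilon v_0^*(\tau).
\]
Here $v/v_0$ is uniformly continuous and $v^*,v_0^*$ are Lipschitz. As $\tau$ runs over an arc of length $\ell$, these pairs $(\epsilon,t)$ stay in a parallelogram of area $o(\ell)$, uniformly in the arc. So they form a null set. Letting $(\epsilon,t)\to0$ outside this set, Hurwitz's theorem shows that $Z$ has at most $n$ zeros, unless $Z\equiv0$.

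\noindent\textbf{Step 3.} Given $\alpha\in\R^m$, take $f=\sum\alpha_if_i$, where $f_i$ is the normalized indicator function of a short arc around $y_i$. A cyclic sequence of $2n+1$ numbers has at most $2n$ sign changes, so $f$ is as in Step 1. As the arcs shrink, $v\to\alpha\cdot g(\cdot,p)$ in $W^{1,q}_{\rm loc}(\Omega)$, and suitably normalized stream functions converge locally uniformly. Hurwitz's theorem gives the first assertion. The evaluation map is then injective, hence bijective by dimension. Taking real parts, we see that $\alpha\mapsto(\alpha\cdot g(z_l,p))_l$ is onto $\R^{n+1}$, which is the last assertion.
\end{proof}

We now make this quantitative. Let $\K=\{x\in\Omega:\dist(x,\partial\Omega)\ge\delta/2\}$.

\begin{prop}\label{p2}
For every $R\ge2$ there is a set $E_R\subset[R,2R]$ of measure at least $R/2$ with the following property. If $p\in E_R$ and a completion $F$ of $\alpha\cdot g(\cdot,p)$ vanishes at $n$ distinct points $z_1,\dots,z_n\in\K$, then
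\begin{equation}\label{low}
|F(x)|\ge e^{-CR^a}|\alpha|\prod_{l=1}^n|x-z_l|^K,\qquad x\in\K .
\end{equation}
In particular, for all such $p$, $z_l$ and $x$,
\begin{equation}\label{dis}
\dist\big(g(x,p),\operatorname{span}\{g(z_l,p)\}_{l\le n}\big)\ge e^{-CR^a}\prod_{l=1}^n|x-z_l|^K .
\end{equation}
\end{prop}
\begin{proof}
By linear independence there are points $\zeta_1,\dots,\zeta_m\in\Omega$ such that $\det(G_p(y_i,\zeta_l))\ne0$ at $p=1$. This determinant is bounded in $\Sigma$. By \eqref{H2}, its modulus is at least $e^{-CR^a}$ on a set $E_R\subset[R,2R]$ of measure at least $R/2$. For $p\in E_R$, Cramer's rule gives
\[
\max_l|F(\zeta_l)|\ge e^{-CR^a}|\alpha| .
\]
Fix a smooth simply connected $U\Subset\Omega$ containing $\K$ and the $\zeta_l$. The Harnack and Meyers estimates on discs of radius $cR^{-1/2}$ give
\[
\norm{\nabla\ln\psi}_{L^q(U)}\le C\sqrt R,\qquad\sup_U\psi\le e^{C\sqrt R}\inf_U\psi .
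\]
Since $v^*(z_1)=0$, it follows from \eqref{hold} and the interior $W^{1,q}$ estimate that $|F|\le e^{C\sqrt R}|\alpha|$ in $U$. Moreover $|w|\le C\sqrt R$ in \eqref{rep}.

We may assume $\alpha\ne0$. Divide $\mathcal H$ by the Blaschke product with zeros $\chi(z_l)$. By Proposition \ref{p1}, the quotient $\mathcal H_0$ has no zeros. It is bounded by $e^{C\sqrt R}|\alpha|$, and $|\mathcal H_0|\ge e^{-CR^a}|\alpha|$ at one of the points $\chi(\zeta_l)$. Harnack's inequality for $\ln(e^{C\sqrt R}|\alpha|/|\mathcal H_0|)$ gives $|\mathcal H_0|\ge e^{-CR^a}|\alpha|$ on $\chi(\K)$. Together with \eqref{mori}, this proves \eqref{low}.

For \eqref{dis}, choose $F$ with $F(z_l)=0$ for all $l$ and $F(x)=1$. The distance is then at least $1/|\alpha|$.
\end{proof}

When several pairs of points are close, \eqref{dis} loses a power of the distance for each pair. To avoid this loss we measure a pair by a local quantity. Let $\dist(x',\partial\Omega)\ge\delta$, let $r>0$ be small, and let $0<|x-x'|\le r/4$. For $f\in C(\partial B(x',r))$, let $S_pf$ be the adjoint solution in the disc $B(x',r)$ with boundary value $f$. On a small disc, $S_0$ is bounded for the supremum norm and the Dirichlet Green operator has norm $O(r^2)$ on $L^\infty$. By a Neumann series, $S_p$ is holomorphic and uniformly bounded for $|p|\le cr^{-2}$. The same is then true of the bilinear form
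\[
\beta(p)(f_1,f_2)=S_pf_1(x)\,S_pf_2(x')-S_pf_1(x')\,S_pf_2(x).
\]
Applying it to the components of $g$, we obtain
\begin{equation}\label{up}
|g(x,p)\wedge g(x',p)|\le C\norm{\beta(p)},\qquad p\in\Sigma,\quad|p|\le cr^{-2}.
\end{equation}

\begin{lem}\label{l3}
Let $r\le1/(2R)$ be small and let $p\in E_R$. Let $V$ be spanned by $g(x',p)$ and at most $n-1$ vectors $g(z,p)$ with $z\in\K$ and $|z-x'|\ge\delta/2$. Then
\[
\dist(g(x,p),V)\ge e^{-CR^a}r^K\norm{\beta(p)} .
\]
\end{lem}
\begin{proof}
Adding points of the circle $|z-x'|=\delta/2$, we may assume that $V$ comes from exactly $n$ distinct points $z_1=x',z_2,\dots,z_n$. For suitable real $f_1,f_2$ of norm at most one, the local adjoint solution
\[
v_0=S_pf_2(x')\,S_pf_1-S_pf_1(x')\,S_pf_2
\]
satisfies $|v_0|\le C$, $v_0(x')=0$ and $|v_0(x)|\ge\norm{\beta(p)}/8$. Let $F_0$ be its completion with $F_0(x')=0$. Since $pr^2\le1$, the rescaled Harnack and Meyers estimates give $|F_0|\le C$ on $\overline{B(x',r/2)}$.

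We may assume $\beta(p)\ne0$. By Proposition \ref{p1} there is a completion $F$ of some $\alpha\cdot g(\cdot,p)$ with $F(z_l)=0$ for all $l$ and $F(x)=F_0(x)$. It has exactly one zero in $B(x',r/2)$, counted with multiplicity, whereas the completion $F-F_0$ vanishes at both $x$ and $x'$. By Rouch\'e's theorem, $|F|\le|F_0|\le C$ at some point of $\partial B(x',r/2)$. Then \eqref{low} gives $|\alpha|\le e^{CR^a}r^{-K}$. As $\alpha\perp V$ and $\alpha\cdot g(x,p)=v_0(x)$, the lemma follows.
\end{proof}

\section{Proofs of the main results}\label{sec:proof}

\subsection{Proof of Theorem \ref{t1}}
Write the difference of the sources as $\sum_{l=0}^n\Lambda_l\delta_{z_l}$ with distinct points $z_l$, where some $\Lambda_l$ may vanish. Suppose that $\Lambda_0\ne0$. Put
\[
W(p)=g(z_1,p)\wedge\dots\wedge g(z_n,p),\qquad W'(p)=g(z_0,p)\wedge W(p).
\]
By \eqref{data}, $\widehat D\wedge W=\widehat\Lambda_0W'$. Since $D=0$ on $(0,T)$, causality gives $W'(\partial_t)\Lambda_0=0$ on $(0,T)$. By Proposition \ref{p1}, $W'(1)\ne0$. Hence a constant multiple $\Phi$ of some coordinate of $W'$ satisfies $|\Phi|\le1$ and $\Phi(1)\ne0$. By \eqref{H2}, $\max_{[R,2R]}|\Phi|\ge e^{-CR^a}$. Since $a<1$, Lemma \ref{l2} applies with $\mathcal L=\{\Lambda_0\}$ and $R$ large, and gives a contradiction.\qed

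\subsection{Proof of Theorem \ref{t2}}
We divide the proof into five steps.

\noindent\textbf{Step 1.} We first match the sources. The amplitudes allowed by \eqref{adm} form a compact set $\mathcal L\subset L^2(0,T)\setminus\{0\}$. So the admissible configurations form a compact set, on which the data depend continuously by \eqref{hold}. By Theorem \ref{t1}, the data determine the configuration up to order. Thus, given $h_0>0$, all sufficiently small $\varepsilon$ force $N_1=N_2$ and, after relabelling,
\[
h_k:=|x_k^1-x_k^2|\le h_0\quad\text{for all }k.
\]
The estimates are trivial when $\varepsilon$ is bounded below. For (i) and (ii) we may therefore assume that $h:=h_1=\max_kh_k$ is positive and as small as we wish. Let $\kappa$ be given by Lemma \ref{l2}.

\noindent\textbf{Step 2.} To prove (i), we attach a size $\omega_k$ to each pair of sources. Fix $\eta\in(0,1)$ with $T\eta<1$, and set
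\[
R=\eta\ln\frac1h,\qquad r=e^{-\kappa R/(2KN)},\qquad L=\frac{K+1}{\alpha_0},\qquad\mathcal P=\{k:h_k\ge h^L\}.
\]
Then $1\in\mathcal P$ and $e^{R^a}=h^{-o(1)}$. For small $h$ we have $h\le r/4$ and $2R\le1/r$. Fix an integer $J$, independent of $h$, such that $r^J\le h^{KL+1}$.

For $k\in\mathcal P$, let $\beta_k$ be the form $\beta$ associated with $(x,x')=(x_k^1,x_k^2)$ and the radius $r$. Let $b_k$ be its Taylor polynomial of degree $J-1$ at $p=0$, and let $\omega_k=\max_{[R,2R]}\norm{b_k}$. By Cauchy's estimates,
\begin{equation}\label{tay}
\norm{\beta_k(p)-b_k(p)}\le Cr^J,\qquad|p|\le1/r .
\end{equation}
For $p\in E_R$, two applications of \eqref{dis}, with auxiliary points on the circle $|z-x_k^2|=\delta/2$, give $|g(x_k^1,p)\wedge g(x_k^2,p)|\ge e^{-CR^a}h_k^K$. As $r^J\le h\,h_k^K$, we deduce from \eqref{up} and \eqref{tay} that
\begin{equation}\label{om}
\omega_k\ge e^{-CR^a}h_k^K,\qquad r^J=o(\omega_k)\quad\text{as }h\to0 .
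\end{equation}
We claim that
\begin{equation}\label{pair}
|g(x^1_k,p)\wedge g(x_k^2,p)|\le C(1+|p|)^J\omega_k,\qquad p\in\Sigma .
\end{equation}
For $|p|\le1/r$ this follows from \eqref{up}, \eqref{tay}, \eqref{om} and Lagrange interpolation of $b_k$ on $[R,2R]$. For $|p|\ge1/r$ the left side is at most $C\le C|p|^Jr^J$, and \eqref{om} applies again.

Finally, apply the Remez inequality to $b_k$ composed with a norming functional. It shows that $\norm{b_k}\ge c\omega_k$ on $[R,2R]$ outside a set of measure at most $R/(4N)$, with $c=c(J,N)$. By \eqref{tay} and \eqref{om}, there is therefore $p_*\in E_R$ such that
\begin{equation}\label{star}
\norm{\beta_k(p_*)}\ge c\,\omega_k\quad\text{for all }k\in\mathcal P .
\end{equation}

\noindent\textbf{Step 3.} We complete the proof of (i). For $k\notin\mathcal P$, replace $x_k^1$ by $x_k^2$ in \eqref{data}. By \eqref{hold}, the resulting function $D_1$ satisfies
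\[
\norm{D_1}_{L^2(0,T)}\le C(\varepsilon+h^{K+1}).
\]
Let $W(p)$ be the exterior product of all the $g(x_k^2,p)$ and of the $g(x_k^1,p)$ with $k\in\mathcal P\setminus\{1\}$. Let $W'=g(x_1^1,\cdot)\wedge W$ and $\omega=\prod_{k\in\mathcal P}\omega_k$. Then
\begin{equation}\label{id}
\widehat D_1\wedge W=\widehat{\lambda_1^1}\,W' .
\end{equation}
Grouping the factors in pairs and using \eqref{pair}, we get on $\Sigma$
\[
|W'(p)|\le C|1+p|^{JN}\omega,\qquad|W(p)|\le C|1+p|^{JN}\omega/\omega_1 .
\]
On the other hand, $|W'(p_*)|$ is the product of the distances from each factor to the span of the preceding ones. We list the $g(x_k^2,p_*)$ first and use \eqref{dis} for them, adding auxiliary points as before. For the other factors we use Lemma \ref{l3} and \eqref{star}. This gives
\[
|W'(p_*)|\ge e^{-CR^a}r^{KN}\omega .
\]
Hence some coordinate $\Phi$ of $W'/(C\omega(1+p)^{JN})$ satisfies $|\Phi|\le1$ on $\Sigma$ and, for large $R$,
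\begin{equation}\label{phi}
|\Phi(p_*)|\ge e^{-CR^a}r^{KN}\ge e^{-\kappa R}.
\end{equation}
Divide \eqref{id} by $C\omega(1+p)^{JN}$. Causality and Lemma \ref{l2} yield
\begin{equation}\label{fin}
\omega_1e^{-TR}\le\omega_1\norm{\Phi(\partial_t)\lambda_1^1}_{L^2(0,T)}\le C\norm{D_1}_{L^2(0,T)} .
\end{equation}
By \eqref{om}, $h^{K+T\eta+o(1)}\le C(\varepsilon+h^{K+1})$. The last term is absorbed because $T\eta<1$. As $\eta$ is arbitrarily small, (i) follows.

\noindent\textbf{Step 4.} We prove (ii). Now let $R$ be a large fixed number, let $r=1/(2R)$, and set
\[
\mathcal P=\{k:h_k>0\},\qquad\omega_k=h_k,\qquad J=0 .
\]
Then $D_1=D$, and \eqref{pair} follows from \eqref{hold} with $\alpha_0=1$. Rescale $B(x_k^2,r)$ to the unit disc. For $p\in[R,2R]$, the interior $C^1$ estimate shows that the adjoint solutions with boundary values $1$ and $e\cdot z$, $|e|=1$, differ from these functions by $o(1)$ in $C^1(\{|z|\le\frac12\})$ as $R\to\infty$. Taking $e$ parallel to $x_k^1-x_k^2$, we obtain $\norm{\beta_k(p)}\ge h_k/(2r)$ whenever $h\le r/4$. So \eqref{star} holds for every $p_*\in E_R$. The constants so far are independent of $R$, and we fix $R$ so large that \eqref{phi} holds. Then \eqref{fin} reads $h\le C\varepsilon$.

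\noindent\textbf{Step 5.} We prove (iii). Let $\lambda=\lambda_k^1-\lambda_k^2$, and choose $\frac12<a<a_1<a_2<1$ with $s_1/a_1\ge\theta_1$. Replace every $x_l^1$ by $x_l^2$ in \eqref{data}. By (i) and \eqref{hold}, the result has norm at most $C\varepsilon^{c}$ in $L^2(0,T)$, for some $c>0$. By Proposition \ref{p1} and compactness, $|\bigwedge_lg(x_l^2,1)|$ is bounded below. Taking exterior products as before, we find $\Phi$ with
\[
|\Phi|\le1\text{ on }\Sigma,\qquad|\Phi(1)|\ge c,\qquad\norm{\Phi(\partial_t)\lambda}_{L^2(0,T)}\le C\varepsilon^c .
\]
Define $\gamma$ by $e^{-T\gamma}=\varepsilon^c$, and let $R=\gamma^{1/a_1}$. Splitting the Laplace integral at $T$ gives $|\Phi\widehat\lambda|\le Ce^{-T\gamma}$ for $\Re p\ge\gamma-1$. By the subharmonicity of $\ln|\widehat\lambda|$ and \eqref{H3},
\[
|\widehat\lambda(\gamma+i\tau)|\le Ce^{-T\gamma+CR^a\ln R}=e^{-(T-o(1))\gamma},\qquad|\tau|\le R .
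\]
Let $\phi_0$ have as Fourier transform a Gevrey function supported in $[-1,1]$, chosen so that $\int\phi_0=1$ and $|\phi_0(t)|\le Ce^{-2|t|^{a_2}}$. Put $\phi(t)=e^{\gamma t}R\phi_0(Rt)$. Fourier inversion gives
\[
|(\lambda*\phi)(t)|\le CRe^{-(T-T_1-o(1))\gamma},\qquad0<t<T_1 .
\]
Only the values of $\phi$ on $[-T,T]$ enter this convolution. There $\gamma|t|\le C|Rt|^{a_1}$, so $|\phi(t)|\le CRe^{-|Rt|^{a_2}}$, and $c_\phi:=\int_{-T}^T\phi\to1$ as $\gamma\to\infty$. Since $\norm{\lambda(\cdot-t)-\lambda}_{L^2(\R)}\le C|t|^{s_1}$, we get
\[
\norm{c_\phi\lambda-\lambda*\phi}_{L^2(0,T_1)}\le CR^{-s_1}.
\]
Therefore $\norm\lambda_{L^2(0,T_1)}\le C\gamma^{-s_1/a_1}$, which proves (iii).\qed

\subsection{Proof of Theorem \ref{t3}}
(i) On the flat cylinder $(\R/(4N-2)\Z)\times[-1,1]$, solve the heat equation with Neumann conditions, zero initial value and the source $\sum_k(-1)^k\delta_{(k,0)}$, where $k\in\Z/(4N-2)\Z$. The solution is odd under reflection in each line $\{k+\frac12\}\times[-1,1]$, so it vanishes on these lines. It is also invariant under $x\mapsto-x$, so it descends to the quotient $X$ by this involution.

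The quotient is a flat topological disc with two cone points. Its boundary is a circle of length $4N-2$, and the solution vanishes at $4N-2$ points of this circle for all times. The source on $X$ sits at $(k,0)$, $0\le k\le2N-1$, with amplitudes $(-1)^k$, halved at the cone points $k=0$ and $k=2N-1$. It is thus the difference of two disjoint configurations of $N$ positive sources.

Both $X$ and $\overline\Omega$ are bi-Lipschitz equivalent to a closed disc. So there is a bi-Lipschitz map $X\to\overline\Omega$ taking the $4N-2$ points to the given sensors. The images of the Dirichlet form and of the area measure define the required $\sigma$ and $\rho$.

(ii) In polar coordinates $(r,\phi)$, take $\rho=1$, $A=0$, $\mu=0$ and
\[
\sigma=K^{-1}e_r\otimes e_r+Ke_\phi\otimes e_\phi .
\]
Then $\dv(\sigma\nabla(r^K\cos\phi))=0$. Let $u^1,u^2$ be generated by unit sources at $(\pm h,0)$. Their difference $w$ is odd in the first coordinate. In the right half-disc it is the time integral of the heat kernel with a Dirichlet condition on the diameter, so it is nonnegative and nondecreasing in $t$. For $y$ on the right half-circle and $t\le T$, it follows that
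\[
0\le w(y,t)\le e^T\widehat w(y,1)=e^Tv(h,0),
\]
where $v\ge0$ is the Green function of this mixed problem at $p=1$ with pole $y$. In the half-disc of radius $\frac12$ we have $\dv(\sigma\nabla v)=v\ge0$. Also $v$ vanishes on the diameter and is smooth near $r=\frac12$. The maximum principle gives $v\le Cr^K\cos\phi$. Hence $\varepsilon\le Ch^K$, while the sources are $2h$ apart.\qed

\subsection{Proof of Theorem \ref{t4}}
The notation of this subsection is independent of the preceding ones. We extend the latitude function of the unit ball outwards so that its level curves fill the spheres more and more finely. Functions of the radius and of this latitude with zero spherical means will form an invariant subspace, and its elements vanish outside a ball. We divide the proof into four steps.

\noindent\textbf{Step 1.} We begin with a planar map. Let $P\subset\C$ be a convex body containing $0$ in its interior, with radial function $R_P$. Define
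\[
\Psi_P\big(tR_P(\phi)e^{i\phi}\big)=t\exp\Big(\frac{i\pi}{|P|}\int_0^\phi R_P^2\Big),\qquad0\le t\le1 .
\]
This is a bi-Lipschitz map of $P$ onto the unit disc, with constant Jacobian $\pi/|P|$. If $R_P$ depends in a Lipschitz way on a parameter, so do $\Psi_P$ and its inverse. For the square $S=[-1,1]^2$, put
\[
\mathcal T_\tau=\Psi_S^{-1}\circ e^{i\pi\tau/2}\circ\Psi_S,\qquad0\le\tau\le1 .
\]
These maps of $S$ preserve area, are uniformly bi-Lipschitz, and are Lipschitz in $\tau$. Moreover $\mathcal T_0$ is the identity and $\mathcal T_1(\xi,\theta)=(-\theta,\xi)$.

\noindent\textbf{Step 2.} We construct $\sigma$. Let $r=|x|$, $r_0=2$, $r_{j+1}=r_j+2^{-j/2}$ and $r_\infty=\lim r_j<6$. We cut $B_{r_\infty}$ into the \emph{layers} $\{r<1\}$, $\{1<r<2\}$ and $\{r_j<r<r_{j+1}\}$. On each layer we define a continuous map $(\xi,\theta)$ into $S$, even in the third coordinate of $x$, with the following properties.
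\begin{enumerate}
\item[(a)] The layer consists of a finite number $\ell$ of cells. On each cell $(r,\xi,\theta)$ are coordinates, $(\xi,\theta)$ ranges over all of $S$, and $\d x=\pi\ell^{-1}r^2\,\d r\,\d\xi\,\d\theta$.
\item[(b)] There are positive functions $k_1,k_2$ of $(r,\xi)$ such that the frame $(\partial_r,k_1\partial_\xi,k_2\partial_\theta)$ and its dual frame are bounded in the Euclidean norm, uniformly over all cells and layers.
\item[(c)] The function $\xi$ is continuous across the spheres between layers.
\end{enumerate}
Here $\partial_r$ is taken at fixed $(\xi,\theta)$. In the first two layers the cells are the upper and lower halves.

\emph{The unit ball.} On the upper half write
\[
x/r=(\sin\phi,\ \cos\phi\sin\vartheta,\ \cos\phi\cos\vartheta),\qquad|\phi|,|\vartheta|\le\tfrac\pi2 .
\]
Put $\xi=\sin\phi$, $\theta=2\vartheta/\pi$, $k_1=r^{-1}\cos\phi$ and $k_2=2/(\pi r\cos\phi)$. The frame in (b) is then orthonormal.

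\emph{The layer $1<r<2$.} Here the two poles are opened into arcs. Let $\tau=r-1$ and
\[
w_\tau(z_1)=(1-\tau)\tfrac\pi2\cos z_1+\tau,\qquad P_\tau=\{z\in\R^2:|z_1|\le\tfrac\pi2,\ |z_2|\le w_\tau(z_1)\}.
\]
The bodies $P_\tau$ are convex and have area $2\pi$. The sinusoidal projection $\Pi=(\phi,\vartheta\cos\phi)$ is an area-preserving bi-Lipschitz map of the upper hemisphere onto $P_0$. Set
\[
z=\Psi_{P_\tau}^{-1}\Psi_{P_0}\Pi(x/r),\qquad\xi=\frac2\pi\int_0^{z_1}w_\tau,\qquad\theta=\frac{z_2}{w_\tau(z_1)},\qquad k_1=\frac1{k_2}=w_\tau(z_1).
\]
Then $(\tau,z)$ are bi-Lipschitz coordinates and $\d\xi\,\d\theta=\frac2\pi\d z$, which gives (a). In these coordinates, with $w=w_\tau(z_1)$,
\[
k_2\partial_\theta=\partial_{z_2},\qquad k_1\partial_\xi=\tfrac\pi2(\partial_{z_1}+\theta w'\partial_{z_2}),\qquad\partial_r=\partial_\tau+b\,\partial_{z_1}+\theta(\partial_\tau w+bw')\partial_{z_2},
\]
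where $b=(\frac\pi2\sin z_1-z_1)/w$. The function $b$ is bounded, since its numerator vanishes at $z_1=\pm\frac\pi2$ and $w\ge c(\frac\pi2-|z_1|)$. The frame is triangular with constant diagonal and bounded entries, so (b) holds. At $r=1$ the coordinates agree with those of the ball. At $r=2$ we obtain a map $\Lambda(x/r)=(\xi,\theta)$, which is bi-Lipschitz from each hemisphere onto $S$.

\emph{The layers $r_j<r<r_{j+1}$.} Here each cell is cut in two along a line of constant $\theta$, and the halves are turned through a right angle as mirror images. Let
\[
\mathfrak f(\xi,\theta)=(\xi,2|\theta|-1),\qquad\mathcal B(\xi,\theta)=\mathcal T_1\mathfrak f(\xi,\theta)=(1-2|\theta|,\xi).
\]
With $\tau=2^{j/2}(r-r_j)$, set
\[
(\xi,\theta)=\mathcal T_\tau\circ\mathfrak f\circ\mathcal B^j\circ\Lambda(x/r),\qquad k_1=k_2=2^{j/2}.
\]
The map $\mathfrak f\circ\mathcal B^j$ has $2^{j+1}$ affine branches, each mapping a rectangle onto $S$ with the same absolute Jacobian. This gives (a). Since $\mathcal B^2(\xi,\theta)=(1-2|\xi|,1-2|\theta|)$, both singular values of each branch are comparable to $2^{j/2}$. So $(r,2^{-j/2}\xi,2^{-j/2}\theta)$ are uniformly bi-Lipschitz coordinates on each cell, which gives (b). Property (c) holds because $\mathfrak f$ does not change $\xi$.

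We now define $\sigma=I$ outside $B_{r_\infty}$ and
\[
\sigma\nabla u\cdot\nabla u=(\partial_ru)^2+k_1^2(\partial_\xi u)^2+k_2^2(\partial_\theta u)^2\quad\text{in }B_{r_\infty}.
\]
By (b), $\sigma$ satisfies \eqref{ell} for some $K$, and $\sigma=I$ in $B_1$.

\noindent\textbf{Step 3.} We exhibit the invariant subspace. Let $Q$ be the orthogonal projection of $L^2(\Omega)$ onto the functions that vanish outside $B_{r_\infty}$, depend only on $(r,\xi)$ inside, and have zero mean on almost every sphere. By (a),
\[
Qu=\langle u\rangle(r,\xi)-\bar u(r)\quad\text{in }B_{r_\infty},
\]
where $\langle u\rangle$ is the average of $u$ over $\theta$ and over the cells, and $\bar u$ is the spherical mean.

Let $u$ be Lipschitz. In each layer, averaging commutes with $\partial_r$ and $k_1\partial_\xi$, so (b) gives
\[
|\partial_r\langle u\rangle|+k_1|\partial_\xi\langle u\rangle|\le C\norm{\nabla u}_{L^\infty}.
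\]
By (b) again, $\nabla Qu$ is uniformly bounded on the cells. The function $Qu$ is continuous across the cells of a layer, since $\xi$ is. It is also continuous across layers: by (c), $\langle u\rangle$ is from either side the conditional mean of $u$ on the common sphere given $\xi$. In the $j$th outer layer $|\partial_\xi\langle u\rangle|\le C2^{-j/2}$, and therefore $|Qu|\le C2^{-j/2}$. Hence $Qu$ tends to zero at $r=r_\infty$, and $Qu$ is Lipschitz in $\Omega$.

Write $\E(u,v)=\int_\Omega\sigma\nabla u\cdot\nabla v\,\d x$. For Lipschitz $u$ and $v$, we have $\partial_\theta Qu=0$, so (a) gives
\[
\E(Qu,v)=2\pi\int_0^{r_\infty}\!\!\int_{-1}^1\big(\partial_rQu\,\partial_r\langle v\rangle+k_1^2\,\partial_\xi Qu\,\partial_\xi\langle v\rangle\big)r^2\,\d\xi\,\d r .
\]
Since $\int_{-1}^1\partial_rQu\,\d\xi=0$, we may replace $\langle v\rangle$ by $\langle v\rangle-\bar v$. Thus
\begin{equation}\label{inv}
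\E(Qu,v)=\E(Qu,Qv).
\end{equation}
In particular $\E(Qu,Qu)\le\E(u,u)$. By density, $Q$ is bounded on $H^1(\Omega)$ and \eqref{inv} holds there.

\noindent\textbf{Step 4.} Let $p>0$, let $f\in L^2(\Omega)$ be real and vanish in $B_6$, and let $U\in H^1(\Omega)$ solve the Neumann problem for $-\dv(\sigma\nabla U)+pU=f$. Testing with $QU$ and using \eqref{inv}, we find
\[
\E(QU,QU)+p\norm{QU}^2_{L^2}=\int_\Omega f\,QU\,\d x=0 .
\]
So $QU=0$. In $B_1$ the function $U$ is smooth and $\Delta U=pU$. There, $QU=0$ says that the mean of $U$ over each circle of latitude equals its mean over the sphere. Letting the circle shrink to a pole and using the mean value formula, we obtain
\[
U(\pm re_1)=\bar U(r)=\frac{\sinh(r\sqrt p)}{r\sqrt p}\,U(0),\qquad0<r<1 .
\]
The Green function $G_p$ is symmetric and continuous off the diagonal, and $f$ is arbitrary. Hence
\[
\widehat\pi_r(p)\,G_p(y,\pm re_1)=G_p(y,0),\qquad y\in\overline\Omega\setminus B_6,\quad p>0 .
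\]
Multiplying by $\widehat\lambda(p)$ and using the injectivity of the Laplace transform completes the proof.\qed

\section{Conclusion}
For bounded measurable media, the identifiability of point sources depends on the dimension. In a simply connected planar domain, any $4N-1$ boundary sensors determine $N$ sources stably, and both this number and the threshold $1/K$ for the H\"older exponent are sharp. In space, the whole boundary may fail to locate one source. Our planar constants are not explicit, and we do not treat the endpoint exponents or an unknown initial state. The medium of Theorem \ref{t4} is anisotropic and discontinuous. We do not know whether the same conclusion can hold for a scalar or a H\"older continuous diffusion coefficient.

\begin{thebibliography}{99}
\bibitem{Ah} L.~V. Ahlfors, On Phragm\'en--Lindel\"of's principle, \emph{Trans. Amer. Math. Soc.} 41 (1937).
\bibitem{Al} G.~Alessandrini, Strong unique continuation for general elliptic equations in 2D, \emph{J. Math. Anal. Appl.} 386 (2012).
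\bibitem{AM} G.~Alessandrini and R.~Magnanini, Elliptic equations in divergence form, geometric critical points of solutions, and Stekloff eigenfunctions, \emph{SIAM J. Math. Anal.} 25 (1994).
\bibitem{AIM} K.~Astala, T.~Iwaniec and G.~Martin, \emph{Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane}, Princeton University Press, 2009.
\bibitem{BN} L.~Bers and L.~Nirenberg, On a representation theorem for linear elliptic systems with discontinuous coefficients and its applications, in \emph{Convegno Internazionale sulle Equazioni Lineari alle Derivate Parziali (Trieste, 1954)}, Cremonese, Rome, 1955.
\bibitem{CF} T.~Chaumont-Frelet, An ill-posed scattering problem saturating Weyl's law, arXiv:2505.10346.
\bibitem{DCK} U.~Dalmasso, S.~Cen and Y.~Kian, Recovery of a measure-valued source in the heat equation from sparse boundary measurements, arXiv:2607.15841.
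\bibitem{Da} D.~Daners, Heat kernel estimates for operators with boundary conditions, \emph{Math. Nachr.} 217 (2000).
\bibitem{dB} L.~de Branges, \emph{Hilbert Spaces of Entire Functions}, Prentice-Hall, 1968.
\bibitem{De} N.~Depauw, Non unicit\'e des solutions born\'ees pour un champ de vecteurs BV en dehors d'un hyperplan, \emph{C. R. Math. Acad. Sci. Paris} 337 (2003).
\bibitem{EE} A.~El Badia and A.~El Hajj, H\"older stability estimates for some inverse pointwise source problems, \emph{C. R. Math. Acad. Sci. Paris} 350 (2012).
\bibitem{EH} A.~El Badia and T.~Ha-Duong, On an inverse source problem for the heat equation. Application to a pollution detection problem, \emph{J. Inverse Ill-Posed Probl.} 10 (2002).
\bibitem{Fi} N.~Filonov, Second-order elliptic equation of divergence form having a compactly supported solution, \emph{J. Math. Sci.} 106 (2001).
\bibitem{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.
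\bibitem{GJKL} F.~Gong, B.~Jin, Y.~Kian and S.~Liu, Identification of a point source in the heat equation from sparse boundary measurements, preprint, 2026.
\bibitem{Gr} K.~Gr\"oger, A $W^{1,p}$-estimate for solutions to mixed boundary value problems for second order elliptic differential equations, \emph{Math. Ann.} 283 (1989).
\bibitem{GZZ} Q.~Gu, W.~Zhang and Z.~Zhang, Determine the point source of the heat equation with sparse boundary measurements, arXiv:2502.03018.
\bibitem{HR} F.~Hettlich and W.~Rundell, Identification of a discontinuous source in the heat equation, \emph{Inverse Problems} 17 (2001).
\bibitem{HJKT} K.~Huang, B.~Jin, Y.~Kian and F.~Triki, Stability estimates for the inverse problem of reconstructing point sources in parabolic equations, arXiv:2603.09099.
\bibitem{JZ} B.~Jin and Z.~Zhou, On the unique identification of finitely many radial heat sources, arXiv:2611.30686.
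\bibitem{KSW} C.~Kenig, L.~Silvestre and J.-N. Wang, On Landis' conjecture in the plane, \emph{Comm. Partial Differential Equations} 40 (2015).
\bibitem{KY} V.~Komornik and M.~Yamamoto, Estimation of point sources and applications to inverse problems, \emph{Inverse Problems} 21 (2005).
\bibitem{LW} Q.~L\"u and Y.~Wang, Stability estimates for the inverse recovery of drift and diffusion point sources in stochastic parabolic equations, arXiv:2609.14009.
\bibitem{Mi} K.~Miller, Nonunique continuation for uniformly parabolic and elliptic equations in self-adjoint divergence form with H\"older continuous coefficients, \emph{Arch. Rational Mech. Anal.} 54 (1974).
\bibitem{Ne} L.~V. Neustroeva, On uniqueness in the problems of determining point sources in mathematical models of heat and mass transfer, \emph{Vestn. Yuzhno-Ural. Gos. Univ. Ser. Mat. Mekh. Fiz.} 14, no.~2 (2022).
\bibitem{OA} OpenAI, Nonuniqueness for bounded measurable scalar conductivities in three dimensions, preprint, 2026, github.com/openai/math.
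\bibitem{Pl} A.~Pli\'s, On non-uniqueness in Cauchy problem for an elliptic second order differential equation, \emph{Bull. Acad. Polon. Sci.} 11 (1963).
\bibitem{QY} L.~Qiu and S.~Yu, Optimal-transport stability of inverse point-source problems for elliptic and parabolic equations, arXiv:2512.21821.
\bibitem{RZ} W.~Rundell and Z.~Zhang, On the identification of source term in the heat equation from sparse data, \emph{SIAM J. Math. Anal.} 52 (2020).
\bibitem{XLTK} G.~Xu, H.~Liu, L.~Tong and T.~Kailath, A least-squares approach to blind channel identification, \emph{IEEE Trans. Signal Process.} 43 (1995).
\end{thebibliography}
\end{document}
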